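\documentclass[12pt,twoside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fZ{\mathfrak{Z}}
\newcommand\fT{\mathfrak{T}}
\newcommand\fP{\mathfrak{P}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fV{\mathfrak{V}}
\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\hP{\widehat{\mathbb{P}}}

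\begin{document}

\title{Algebraization of formal models up to profinite flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in residue characteristic $p$, a formal scheme whose special fiber has an ample line bundle becomes algebraizable on a flat cover with profinite fibers. No Noetherian, finite-type or properness hypothesis is needed, and the line bundle need not lift. We deduce an embedding theorem of Kodaira type: a proper rigid space of dimension $d$ has projective reduction exactly when it has such a cover by a closed perfectoid subspace of $\PP^{2d+1}$. All proper formal models with projective Cohen--Macaulay special fiber of pure dimension $d$ have a common cover. We also show that Noetherian approximation fails for formal schemes, and that in the ample case it holds on a cover.
\end{abstract}

\textit{2020 Mathematics Subject Classification:} 14G22, 14G45, 14D15

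\textit{Keywords:} formal models, algebraization, projective reduction, perfectoid spaces, Noetherian approximation

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Raynaud's formal models \cite{Raynaud} are useful because a formal scheme is close to being a scheme. Dine \cite{Dine} has extended the theory to uniform qcqs adic spaces over a Tate affinoid base, so that it now applies to spaces with no finiteness properties, such as perfectoid spaces. One then wants to know how much algebraic geometry such a model makes available. Two classical theorems suggest themselves. Grothendieck's algebraization theorem (\cite{EGA}, III, 5.4.5) turns a proper formal scheme over a Noetherian base into a scheme, provided that an ample line bundle on the special fiber lifts. The approximation theorem of Thomason--Trobaugh (\cite{TT}, Appendix~C) reduces qcqs schemes to schemes of finite type.

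Neither is available in general. Ample line bundles usually do not lift, even in the smooth proper case: a very general formal lifting of a K3 surface is not algebraizable \cite{Deligne}. The generic fibers of such liftings are examples of rigid spaces with \emph{projective reduction}, which Li \cite{Li} and Hansen--Li \cite{HansenLi} studied as $p$-adic counterparts of compact K\"ahler manifolds. The analog of the approximation theorem for formal schemes is false, as we show below.

There is one indication that the first difficulty can disappear outside the finite-type world. For an abeloid variety $B$ with good reduction, Heuer showed that line bundles on the special fiber lift to the perfectoid cover $\varprojlim_{[p]}B$; see \cite{Heuer1} and also \cite{Heuer2}. This uses a tower of isogenies, which a K3 surface does not have. Other constructions of large covers start from an affine or an algebraic object. Examples are Andr\'e's flatness lemma \cite{Andre}, Bhatt's covers making coherent cohomology classes divisible by $p$ \cite{Bhatt}, and the algebraization of perfectoidizations of projective schemes by Ishizuka--Yoshikawa \cite{IY}. Dine's adic $\Proj$ construction \cite{DineProj} provides a language for projective geometry without finiteness conditions, but it takes the graded ring as its input.

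In this paper we show that both theorems hold on a suitable flat cover, under a hypothesis on the special fiber alone.

\subsection{Main theorems}

Let $p$ be a prime and let $R$ be a ring which is $\varpi$-adically complete for a non-zero-divisor $\varpi$ with $p\in\varpi R$. Throughout, \emph{formal scheme} means a qcqs $\varpi$-torsion-free adic formal $R$-scheme. We write $\fX_n$ for the reduction of $\fX$ modulo $\varpi^n$, and $\hP^r$ for formal projective space over $R$.

\begin{mydef}[Profinite flat cover, Definition~\ref{def:cover}]
An affine morphism $\fZ\to\fX$ is a \emph{profinite flat cover} if
\begin{enumerate}[(1)]
\item for every $n$, the scheme $\fZ_n$ is a cofiltered limit of finite locally free surjective $\fX_n$-schemes, and
\item for every point of the generic fiber of $\fX$ with values in a complete algebraically closed field $F$, all Berkovich points of the fiber of $\fZ$ over it are $F$-rational.
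\end{enumerate}
\end{mydef}

The fibers in (2) are then non-empty profinite sets. Condition (2) does not follow from (1), which by itself allows the fibers to be disks (Example~\ref{ex:disk}).

\begin{thm}[Algebraization, Theorem~\ref{thm:alg}]\label{intro:alg}
For a formal scheme $\fX$, the following are equivalent:
\begin{enumerate}[(1)]
\item The scheme $\fX_1$ has an ample line bundle.
\item There is a profinite flat cover $\fZ\to\fX$ such that $\fZ$ is the $\varpi$-adic completion of an $R$-scheme with an ample line bundle.
\end{enumerate}
In this case $\fZ$ can be chosen to be a cofiltered limit, with affine transition maps, of completions of quasi-projective $R$-schemes of finite type.
\end{thm}

The last assertion is false without the cover, even when $\fX_1$ is quasi-affine (Proposition~\ref{prop:counter}).

Now let $C$ be a complete algebraically closed nonarchimedean field of residue characteristic $p$, and let $R=\cO_C$. For rigid spaces we obtain an embedding theorem which, unlike Kodaira's, involves no Hodge-theoretic condition.

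\begin{thm}[Projective embedding, Theorem~\ref{thm:emb}]\label{intro:emb}
For a proper rigid space $X$ of dimension $d\geq1$ over $C$, the following are equivalent:
\begin{enumerate}[(1)]
\item $X$ has an admissible formal model with projective special fiber.
\item There are an admissible formal model $\fX$ of $X$, a profinite flat cover $\fZ\to\fX$ and an affine morphism $\fZ\to\hP^{2d+1}$ such that the generic fiber $Z$ of $\fZ$ is a perfectoid space and $Z\to\PP^{2d+1}_C$ is a closed immersion of diamonds.
\end{enumerate}
\end{thm}

Thus every formal lifting of a K3 surface, algebraizable or not, has a generic fiber which is the image of a closed perfectoid subspace of $\PP^5_C$ under a map with profinite fibers. A Hopf surface has no projective reduction \cite{Li}, so it has no cover as in (2).

\begin{thm}[Commensurability, Theorem~\ref{thm:comm}]\label{intro:comm}
For a non-empty proper admissible formal $\cO_C$-scheme $\fX$ and $d\geq1$, the following are equivalent:
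\begin{enumerate}[(1)]
\item The special fiber of $\fX$ is projective and Cohen--Macaulay of pure dimension $d$.
\item Some formal scheme is a profinite flat cover of both $\fX$ and $\hP^d$.
\end{enumerate}
Any set of formal schemes satisfying these conditions for the same $d$ has a common profinite flat cover with perfectoid generic fiber.
\end{thm}

The hypothesis on the residue characteristic is essential (Remark~\ref{rmk:char0}). We do not claim that a prescribed ample line bundle on $\fX_1$ lifts to $\fZ$; the construction produces a new one. In Theorem~\ref{intro:emb}, a closed immersion of diamonds is an injection with closed image, and we do not claim that the image is Zariski closed.

\subsection{Outline of the proof of Theorem \ref{intro:alg}}

The main step is to lift a complete intersection which is only defined modulo $\varpi^2$.
\begin{itemize}
\item (Improving the precision) Let $y$ be a section of a line bundle defined modulo $\varpi^{a+1}$. The tube $|y|\leq|\varpi|^a$ is a genuine formal scheme, and on it $\eta=y/\varpi^a$ is defined modulo $\varpi$. For a large power $q$ of $p$, the section $\eta^q$ is then defined modulo any prescribed power of $\varpi$. So is the new equation $\eta^q=\sigma$, for suitable $\sigma$. It is monic, which gives flatness.
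\item (Making the fibers profinite) We iterate, letting $\sigma$ run through local coordinates. If two solutions are moderately close, their values of $\eta^q$, and hence their coordinates, are extremely close. This gap forces the connected components of the fibers to shrink to points.
\item (Algebraization) A complete intersection in $\fX\times\hP^r$ yields a cover with an ample line bundle. Graphs of sections defined modulo $\varpi^2$ yield covers on which these sections lift. In the limit, the section ring algebraizes the cover.
\end{itemize}
Passing to a limit of tubes around hypersurfaces is familiar from the work of Scholze \cite{Scholze12} and Andr\'e \cite{Andre}. Here there is no hypersurface in the generic fiber to start from, and the equations change at every stage. The dimension count in Lemma~\ref{lem:forms} is of the kind used by Kresch--Vistoli \cite{KV}. The reduction to $\PP^{2d+1}$ imitates the proof of the Menger--N\"obeling theorem (\cite{HW}, Ch.~V).

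\subsection{Outline of the paper}

Section~\ref{sec:covers} collects the formal properties of profinite flat covers. Section~\ref{sec:tubes} contains the lifting construction, and Section~\ref{sec:ample} applies it to line bundles and sections. Section~\ref{sec:emb} concerns projective embeddings. Section~\ref{sec:counter} gives the counterexample to approximation. The three theorems are deduced in Section~\ref{sec:main}.

\section{Profinite flat covers of formal schemes}\label{sec:covers}

The completion of a $\varpi$-torsion-free ring is $\varpi$-torsion-free and has the same quotients modulo powers of $\varpi$. Hence cofiltered systems of formal schemes with affine transition maps have limits, obtained by completing the colimits of coordinate rings. These limits commute with reduction modulo $\varpi^n$. We say that $\fX$ has \emph{countable type} if the affine coordinate rings of $\fX_1$ are countably generated $R$-algebras.

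A \emph{test field} is a complete algebraically closed nonarchimedean field $F$ with a map $R\to\cO_F$ such that $0<|\varpi|<1$. We write $\fX(\cO_F)$ for the set of $R$-morphisms $\Spf\cO_F\to\fX$.

\begin{mydef}[Thin morphisms and profinite flat covers]\label{def:cover}
A morphism $\fZ\to\fX$ is \emph{thin} if, for every extension $F\subseteq F'$ of test fields, each point of $\fZ(\cO_{F'})$ lying over a point of $\fX(\cO_F)$ belongs to $\fZ(\cO_F)$. It is a \emph{profinite flat cover} if it is affine and thin and each $\fZ_n$ is a cofiltered limit of finite locally free surjective $\fX_n$-schemes.
\end{mydef}

This definition depends only on the topology of $R$, not on the choice of $\varpi$.

\begin{lemma}\label{lem:permanence}
Finite locally free surjections are profinite flat covers. Profinite flat covers are stable under composition and base change. A cofiltered limit of profinite flat covers of $\fX$ is a profinite flat cover of $\fX$, and so is the fiber product over $\fX$ of any family of them.
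\end{lemma}

\begin{proof}
The assertions about thinness are immediate. A base change is $\varpi$-torsion-free because it is flat modulo every $\varpi^n$ over a $\varpi$-torsion-free base.

Let $S$ be a qcqs scheme. An affine $S$-scheme $T$ is the limit of the cofiltered category of affine finitely presented $S$-schemes $E$ equipped with a map $T\to E$. Hence $T$ is a limit of finite locally free surjective $S$-schemes if and only if every such map factors through one of them. This condition passes to cofiltered limits.

Suppose that it holds for $T'\to T$ and $T\to S$. A map $T'\to E$ factors through a finite locally free surjective $T$-scheme. That scheme and its map to $E$ descend to a finite locally free surjective scheme over a finite stage of $T$. So the condition holds for $T'\to S$. Finally, an infinite fiber product is the limit of its finite subproducts.
\end{proof}

\begin{lemma}\label{lem:fibers}
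Let $\fZ\to\fX$ be a profinite flat cover.
\begin{enumerate}[(1)]
\item If $\Spf B$ is the fiber over a point of $\fX(\cO_F)$, then the Berkovich spectrum of $B[1/\varpi]$ is a non-empty profinite set consisting of $F$-rational points.
\item If $\fZ_n$ has an ample line bundle, then so does $\fX_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $B$ is non-zero, complete and $\varpi$-torsion-free. So $B[1/\varpi]$ is a non-zero Banach algebra, and its spectrum is non-empty and compact Hausdorff (\cite{Berkovich}, Theorem~1.2.1). All its points are $F$-rational by thinness. Elements of $B$ define continuous maps to the totally disconnected space $F$, and these maps separate points.

(2) The line bundle descends to an ample line bundle on a finite locally free surjective $\fX_n$-scheme (\cite{Stacks}, Tag~09MT). Its norm is ample by \cite{EGA}, II, 6.6.1.
\end{proof}

\begin{example}\label{ex:disk}
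Let $B$ be the completion of
\[
R[\eta_1,\eta_2,\dots]/(\eta_n^p-\varpi^n\eta_{n+1}:n\geq1).
\]
Modulo $\varpi^m$, it is the union of the finite free subalgebras generated by $\eta_1,\dots,\eta_n$ for $n\geq m$. Its $\cO_F$-points form the disk $|\eta_1|\leq|\varpi|^c$, where $c=\sum_{n\geq1}n/p^n$. Thus $\Spf B\to\Spf R$ is not thin when $R=\cO_C$.
\end{example}

\begin{rmk}\label{rmk:char0}
Theorem~\ref{intro:alg} fails over $\mathbb{C}[[\varpi]]$. Take a projective K3 surface with Picard group $\mathbb{Z}\cL$, and a formal deformation $\fX$ whose Kodaira--Spencer class has non-zero cup product with $c_1(\cL)$. No positive power of $\cL$ lifts to $\fX_2$. By the argument for Lemma~\ref{lem:fibers}(2), no profinite flat cover has an ample line bundle modulo $\varpi^2$.
\end{rmk}

\section{Tubes and complete intersections}\label{sec:tubes}

Since $p\in\varpi R$, a congruence $a\equiv b\bmod\varpi^j$ with $j\geq1$ implies $a^p\equiv b^p\bmod\varpi^{j+1}$. So for every power $q\geq p^{m-1}$ of $p$ we have
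\begin{equation}\label{eq:teich}
a\equiv b\bmod\varpi\quad\Longrightarrow\quad a^q\equiv b^q\bmod\varpi^m.
\end{equation}
Lifting and raising to the $q$-th power therefore defines a multiplicative map $\cO_{\fX_1}\to\cO_{\fX_m}$. Applying it to transition functions, we attach to a line bundle $\cN$ on $\fX_1$ a line bundle $\cN^{[q]}$ on $\fX_m$ lifting $\cN^{\otimes q}$. A section $s$ of $\cN$ gives a section $s^{[q]}$ of $\cN^{[q]}$ lifting $s^q$. These constructions commute with pullback. If $e$ is a power of $p$, then $(\cN^{[q]})^{\otimes e}=\cN^{[qe]}$ and $(s^{[q]})^e=s^{[qe]}$.

We also use the following standard fact (\cite{Stacks}, Tag~01PW).

\begin{lemma}\label{lem:extend}
Let $\tau$ be a section of a line bundle on a qcqs scheme $Y$, and let $U$ be its non-vanishing locus. For $h\in\cO(U)$, the section $\tau^eh$ extends to $Y$ for all large $e$. A section of a line bundle on $Y$ which vanishes on $U$ is killed by a power of $\tau$.
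\end{lemma}

\begin{mydef}[Regular system]
Let $\fT$ be a formal scheme and $a\geq1$. A \emph{regular system of level $a$} on $\fT$ consists of a line bundle $\cM$ on $\fT_{a+1}$ and sections $y=(y_1,\dots,y_r)$ of $\cM$ such that each $y_i$ is locally a non-zero-divisor modulo $(\varpi,y_1,\dots,y_{i-1})$. We write $D(y)\subseteq\fT_1$ for the zero scheme of $y$.
\end{mydef}

\begin{lemma}[Tubes]\label{lem:tube}
Let $(\cM,y)$ be a regular system of level $a$ on $\fT$. Among the formal schemes over $\fT$ on which $y$ vanishes modulo $\varpi^a$, there is a final one $\fT'$. It has the following properties.
\begin{enumerate}[(1)]
\item Suppose that $\cM$ is trivialized over an affine open $\Spf A$, and let $\tilde y_i\in A$ lift $y_i$. The preimage of $\Spf A$ in $\fT'$ is the formal spectrum of the completion of
\[
B=A[\eta_1,\dots,\eta_r]/(\varpi^a\eta_i-\tilde y_i:1\leq i\leq r).
\]
\item The elements $\eta_i=y_i/\varpi^a$ define global sections of the pullback of $\cM$ to $\fT'_1$. They identify $\fT'_1$ with the total space of $\cM^{\oplus r}$ over $D(y)$.
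\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation:
\begin{equation}\label{eq:tf}
\parbox{0.8\textwidth}{if a ring $A'$ is $\varpi$-torsion-free and $b\in A'$ is a non-zero-divisor modulo $\varpi$, then $A'/b$ is $\varpi$-torsion-free.}
\end{equation}
Indeed, $\varpi u=bv$ implies $v=\varpi v'$, and then $u=bv'$.

Adjoin the $\eta_i$ one at a time. Modulo $\varpi$, the $i$-th relation is $-\tilde y_i$, which is a non-zero-divisor in $(A/(\varpi,\tilde y_1,\dots,\tilde y_{i-1}))[\eta_1,\dots,\eta_i]$. Hence $B$ and its completion are $\varpi$-torsion-free. There is at most one $A$-algebra map from $B$ to a $\varpi$-torsion-free $A$-algebra, and it exists exactly when all $\tilde y_i$ become divisible by $\varpi^a$. This is the universal property, so the local constructions glue.

The sections $y_i$ are known modulo $\varpi^{a+1}$, so the $\eta_i$ are well defined modulo $\varpi$. Finally, $B/\varpi=(A/(\varpi,\tilde y_1,\dots,\tilde y_r))[\eta_1,\dots,\eta_r]$, which proves (2).
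\end{proof}

Locally, the tube $\fT'$ is a chart of an admissible formal blow-up, given by a completed affine blow-up algebra as in \cite{Dine}, \S4.

\begin{mydef}[Chart]
Let $(\cM,y)$ be a regular system of level $1$ with $r$ equations on $\fP$, and put $\cN=\cM|_{\fP_1}$. A \emph{chart} for a morphism $f:\fP\to\fY$ consists of a section $\tau\in H^0(\fP_1,\cN)$ whose non-vanishing locus $\fU\subseteq\fP$ is affine, an affine open $\fV\subseteq\fY$ containing $f(\fU)$, and functions $h_1,\dots,h_r\in\cO(\fU)$ such that
\[
\cO(\fV)\langle T_1,\dots,T_r\rangle\to\cO(\fU),\qquad T_i\mapsto h_i,
\]
is finite.
\end{mydef}

\begin{prop}[Lifting complete intersections]\label{prop:core}
Let $(\cM,y)$ be a regular system of level $1$ on $\fP$. Suppose given finitely many morphisms $f:\fP\to\fY$, with possibly different targets, each of which satisfies the following conditions:
\begin{enumerate}[(i)]
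\item $D(y)\to\fY_1$ is finite locally free and surjective;
\item $\fP$ is covered by charts for $f$.
\end{enumerate}
Then there is an affine morphism $\fZ\to\fP$ such that $\fZ_1\to\fP_1$ factors through $D(y)$ and every composite $\fZ\to\fY$ is a profinite flat cover. If $\fP$ has countable type, so does $\fZ$.
\end{prop}

\begin{proof}
\emph{Step 1: Construction.} For each $f$, choose finitely many charts covering $\fP$. Arrange all these charts in a sequence in which each occurs infinitely often. Define integers by
\[
a_1=1,\qquad s_n=a_1+\dots+a_n,\qquad a_{n+1}=n(s_n+1).
\]
We construct formal schemes $\fT^{(n)}$, affine over $\fP$, with regular systems $(\cM^{(n)},y^{(n)})$ of level $a_n$. Modulo $\varpi$, the line bundle $\cM^{(n)}$ will be the pullback of a power $\cN^{\otimes Q_n}$. We start with $\fT^{(1)}=\fP$, the given system, and $Q_1=1$.

Given the $n$-th stage, let $\fT^{(n+1)}$ be its tube. Lemma~\ref{lem:tube} provides sections $\eta_i^{(n)}$ of $\cN^{\otimes Q_n}$ on $\fT^{(n+1)}_1$. Let $(\tau,h)$ be the $n$-th chart and put $m=a_{n+1}+1$. Apply Lemma~\ref{lem:extend} to the section $(\tau^{Q_n})^{[p^{m-1}]}$ on $\fP_m$. We find a power $q_n\geq p^{m-1}$ of $p$ such that each $(\tau^{Q_n})^{[q_n]}h_i$ extends to a section $\sigma_i$ of $(\cN^{\otimes Q_n})^{[q_n]}$ on $\fP_m$. Let $\cM^{(n+1)}$ be the pullback of this line bundle, put $Q_{n+1}=q_nQ_n$, and set
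\begin{equation}\label{eq:next}
y_i^{(n+1)}=(\eta_i^{(n)})^{[q_n]}-\sigma_i.
\end{equation}

Write $D^{(n)}=D(y^{(n)})$. Locally, $\fT_1^{(n+1)}$ is affine space over $D^{(n)}$ with coordinates $\eta_i^{(n)}$, and the $\sigma_i$ are functions on $D^{(n)}$. So modulo $\varpi$ the sections \eqref{eq:next} are monic polynomials in distinct variables. It follows that they form a regular system, and that $D^{(n+1)}\to D^{(n)}$ is finite locally free of rank $q_n^r$.

Put $\fZ=\varprojlim_n\fT^{(n)}$. Each stage is of finite type over $\fP$ modulo $\varpi$, which gives the assertion on countable type. For the rest of the proof, fix one of the morphisms $f:\fP\to\fY$.

\emph{Step 2: Flatness.} Fix $m\geq1$. For $a_n\geq m$, let $D^{(n)}_m\subseteq\fT^{(n)}_m$ be the zero scheme of $y^{(n)}$. The map $\fT^{(n+1)}_m\to\fT^{(n)}_m$ factors through $D^{(n)}_m$. Hence
\[
\fZ_m=\varprojlim_nD^{(n)}_m.
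\]
The reduction of $D^{(n)}_m$ modulo $\varpi$ is $D^{(n)}$, which is finite locally free and surjective over $\fY_1$ by (i) and Step~1.

Locally, $D^{(n)}_m$ is the reduction modulo $\varpi^m$ of a ring obtained by dividing a coordinate ring of $\fT^{(n)}$ by lifts of the $y_i^{(n)}$. This ring is $\varpi$-torsion-free by \eqref{eq:tf}. Since $\fY$ is also $\varpi$-torsion-free, the flatness criterion for nilpotent ideals (\cite{Matsumura}, Theorem~22.3) shows that $D^{(n)}_m\to\fY_m$ is flat. A flat morphism which is finite locally free and surjective modulo a nilpotent ideal is itself finite locally free and surjective.

\emph{Step 3: A gap between distances.} Let $x\in\fY(\cO_F)$ and let $z\in\fZ(\cO_{F'})$ lie over $x$. Choose one of our charts $(\tau,\fU,\fV,h)$ for $f$ which contains the image of $z$. Let $\Spf A_n$ be the preimage of $\fU$ in $\fT^{(n)}$.

The trivialization $\tau^{Q_n}$ lifts to a trivialization of $\cM^{(n)}$ on this affine open. By Lemma~\ref{lem:tube}, $A_{n+1}$ is topologically generated over $A_n$ by lifts $\xi_{n,i}$ of $\eta_i^{(n)}/\tau^{Q_n}$ such that $\varpi^{a_n}\xi_{n,i}$ comes from $A_n$. Choose topological generators $g_1,\dots,g_e$ of $A_1$ over $\cO(\fV)$. By the definition of a chart, there are equations $P_j(h,g_j)=0$, where the $P_j(T,G)\in\cO(\fV)\langle T_1,\dots,T_r\rangle[G]$ are monic of some common degree $\nu$.

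Let $n>\nu$ be an index at which this chart is used. By \eqref{eq:next},
\begin{equation}\label{eq:relation}
\xi_{n,i}^{q_n}\equiv h_i\pmod{\varpi^{a_{n+1}}A_{n+2}}.
\end{equation}
Let $w,w'$ be two points of $\Spf A_{n+2}$ over $x$, with values in the valuation ring of a complete extension of $F$. Suppose that their values on the $g_j$ agree modulo $\varpi^{s_n+1}$. Then they agree modulo $\varpi^{s_n+1}$ on $A_1$, modulo $\varpi^{s_n+1-a_1}$ on $A_2$, and so on. In particular they agree modulo $\varpi$ on $A_{n+1}$. By \eqref{eq:teich} and \eqref{eq:relation}, we obtain the implication
\begin{equation}\label{eq:gap}
\max_j|g_j(w)-g_j(w')|\leq|\varpi|^{s_n+1}
\ \Longrightarrow\
\max_i|h_i(w)-h_i(w')|\leq|\varpi|^{a_{n+1}}.
\end{equation}

\emph{Step 4: Thinness.} The ring $(A_{n+2}\widehat\otimes_{\cO(\fV),x}\cO_F)[1/\varpi]$ is a strictly affinoid $F$-algebra. Let $W$ be the connected component of its Berkovich spectrum which contains the point defined by $z$. It is a non-empty strictly affinoid space, so it has an $F$-rational point $w_0$. Consider the continuous function
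\[
\rho:W\to\mathbb{R},\qquad\rho(w)=\max_j|g_j(w)-g_j(w_0)|.
\]
Put $\varepsilon_n=|\varpi|^{a_{n+1}/\nu}$. Since $n>\nu$, we have $\varepsilon_n<|\varpi|^{s_n+1}$.

Suppose that $\rho(w)\leq|\varpi|^{s_n+1}$. By \eqref{eq:gap},
\[
|P_j(h(w_0),g_j(w))|\leq|\varpi|^{a_{n+1}}.
\]
So $g_j(w)$ is within $\varepsilon_n$ of a root $c\in\cO_F$ of the monic polynomial $P_j(h(w_0),G)$. Therefore $|g_j(w)-g_j(w_0)|$ is either at most $\varepsilon_n$ or equal to $|c-g_j(w_0)|$. It follows that $\rho$ takes only finitely many values in the interval $(\varepsilon_n,|\varpi|^{s_n+1}]$. But $\rho(W)$ is an interval containing $0$. Hence $\rho\leq\varepsilon_n$ on $W$.

In particular, each $g_j(z)$ is within $\varepsilon_n$ of $F$. This holds for infinitely many $n$, and $\varepsilon_n\to0$. Since $F$ is complete, $g_j(z)\in\cO_F$. So $z$ maps $A_1$ into $\cO_F$. As $\varpi^{a_n}\xi_{n,i}$ comes from $A_n$, it follows inductively that $z$ maps every $A_n$ into $F\cap\cO_{F'}=\cO_F$. Thus $z\in\fZ(\cO_F)$.
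\end{proof}

\section{Ample line bundles and their sections}\label{sec:ample}

The graph of a morphism to $\PP^r$ need not be a complete intersection of divisors. We replace it by a finite correspondence which is one.

\begin{lemma}\label{lem:forms}
For $r\geq1$, there are a finite extension $k_0$ of $\mathbb{F}_p$ and forms $\Phi_1,\dots,\Phi_r$ of bidegree $(r,r)$ on $\PP^r_{k_0}\times\PP^r_{k_0}$ whose common zero locus has finite fibers over both factors.
\end{lemma}

\begin{proof}
Work over $\overline{\mathbb{F}}_p$. Let $i\leq r$ and suppose that all fibers of $V(\Phi_1,\dots,\Phi_{i-1})$, over either factor, have pure dimension $r-i+1$.

Vanishing on a given irreducible subvariety of $\PP^r$ of positive dimension imposes at least $r+1$ linear conditions on forms of degree $r$. Indeed, choose linear forms $\ell,\ell'$ with non-constant ratio on it; the products $\ell^j\ell'^{\,r-j}$ are linearly independent there. So for a fixed point of either factor, the forms of bidegree $(r,r)$ which vanish on a component of the fiber have codimension at least $r+1$.

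The point varies in a space of dimension $r$. Hence a general form $\Phi_i$ vanishes on no component of any fiber, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:bundle}
Let $\fX$ be a formal scheme and $x:\fX_1\to\PP^r_{R/\varpi}$ an affine morphism, with $r\geq1$. There are a profinite flat cover $\fZ\to\fX$ and an affine morphism $\fZ\to\hP^r$. If $x$ is finite locally free and surjective, then $\fZ\to\hP^r$ can also be taken to be a profinite flat cover. If $\fX$ has countable type, so does $\fZ$.
\end{prop}

\begin{proof}
Take $k_0$ and $\Phi_i$ from Lemma~\ref{lem:forms}, and replace $\fX$ by its finite \'etale cover $\fX\otimes_{\mathbb{Z}_p}W(k_0)$. The forms $\Phi_i^p$ are a regular sequence on every fiber of either projection of $\PP^r_{k_0}\times\PP^r_{k_0}$. By \cite{EGA}, IV, 11.3.8, their successive zero schemes are flat over both factors, and the sequence remains regular after base change along either factor. Their common zero scheme $V$ is finite locally free and surjective over both factors.

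Put $\fP=\fX\times\hP^r$. Write $x_j$ for the sections defining $x$, and $w_l$ for the coordinates on $\hP^r$. Then
\[
\cM=(x^*\cO(r)\boxtimes\cO(r))^{[p]},\qquad y_i=\Phi_i(x,w)^{[p]}
\]
is a regular system of level $1$. Its zero scheme is $D(y)=\fX_1\times_{\PP^r_{k_0}}V$. This is finite locally free and surjective over $\fX_1$. It is affine over the second factor $\PP^r_{R/\varpi}$, and it is finite locally free and surjective over that factor if $x$ is.

The non-vanishing loci of the sections $\tau=(x_jw_l)^{pr}$ are affine and cover $\fP$. With the functions $w_i/w_l$ for $i\neq l$, they are charts for the first projection. If $x$ is finite, then with lifts of the functions $x_i/x_j$ for $i\neq j$ they are charts for the second projection. Apply Proposition~\ref{prop:core} to the first projection, or to both.
\end{proof}

For the rest of this section, fix an affine morphism $\fX\to\hP^r$. It is given by a line bundle $\cL$ and sections $\tau_0,\dots,\tau_r$. For $\fZ$ affine over $\fX$, we write $\fZ_{\tau_j}$ for the affine open on which $\tau_j$ is invertible.

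\begin{lemma}\label{lem:section}
Let $k\geq1$ and $f\in H^0(\fX_2,\cL^{\otimes k})$. There are a profinite flat cover $\fZ\to\fX$ and $t\in H^0(\fZ,\cL)$ with $t^k\equiv f\bmod\varpi$. If $\fX$ has countable type, so does $\fZ$.
\end{lemma}

\begin{proof}
Let $\fP\to\fX$ be the formal total space of $\cL^{\otimes k}$, with tautological section $u$. The single equation $y=u-f$ is a regular system of level $1$, and $D(y)\cong\fX_1$. The pairs $(\tau_j^k,u/\tau_j^k)$ are charts covering $\fP$. Proposition~\ref{prop:core} gives a profinite flat cover of $\fX$ on which $u\equiv f\bmod\varpi$. Now pass to the finite locally free cover $t^k=u$.
\end{proof}

\begin{prop}\label{prop:veryample}
There are a profinite flat cover $\fZ\to\fX$ and a family $(t_i)_{i\in I}$ in $H^0(\fZ,\cL)$ such that, for every $j$, the $R$-algebra $\cO(\fZ_{\tau_j})/\varpi$ is generated by the elements $(t_i/\tau_j)^p$. If $\fX$ has countable type, then $I$ can be taken countable.
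\end{prop}

\begin{proof}
We define a tower of covers starting with $\fZ^{(0)}=\fX$. Given $\fZ^{(n)}$, choose for each $j$ elements $g\in\cO(\fZ^{(n)}_{\tau_j})$ which generate this $R$-algebra modulo $\varpi$. By Lemma~\ref{lem:extend}, for each $g$ there is a power $k\geq p$ of $p$ such that $\tau_j^kg$ extends to a section of $\cL^{\otimes k}$ on $\fZ^{(n)}_2$. Lemma~\ref{lem:section} gives a cover with a section $t$ satisfying
\[
(t/\tau_j)^k\equiv g\bmod\varpi.
\]
Let $\fZ^{(n+1)}$ be the fiber product of all these covers of $\fZ^{(n)}$.

By Lemma~\ref{lem:permanence}, $\fZ=\varprojlim\fZ^{(n)}$ is a profinite flat cover of $\fX$. Since $\cO(\fZ_{\tau_j})/\varpi$ is the colimit of the rings $\cO(\fZ^{(n)}_{\tau_j})/\varpi$, the sections $t$ from all stages have the required property. If $\fX$ has countable type, then countably many $g$ suffice at each stage.
\end{proof}

\section{Projective embeddings of the generic fiber}\label{sec:emb}

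In this section $R=\cO_C$, with residue field $k$, and $\varpi\neq0$ satisfies $|p|\leq|\varpi|<1$. The coordinate rings of our covers need not be sheafy, so we take generic fibers as diamonds \cite{ECD}. For $\fZ=\Spf A$, the generic fiber $\fZ_\eta$ sends a perfectoid pair $(S,S^+)$ over $(C,\cO_C)$ to the set of $\cO_C$-algebra maps $A\to S^+$. The general case is obtained by gluing. For locally rig-sheafy $\fZ$, this is the diamond of the adic generic fiber defined in \cite{Dine}.

\begin{lemma}\label{lem:perfectoid}
If $\fZ$ is as in Proposition~\ref{prop:veryample}, then $\fZ_\eta$ is represented by a perfectoid space.
\end{lemma}

\begin{proof}
Let $A=\cO(\fZ_{\tau_j})$. Frobenius is surjective on $\cO_C/\varpi$, hence on $A/\varpi$. By \eqref{eq:teich} and completeness, the map
\[
\varprojlim_{a\mapsto a^p}A\to\varprojlim_{a\mapsto a^p}A/\varpi
\]
is bijective. So every element of $A/\varpi$ has a lift with a compatible system of $p$-power roots. Therefore $A$ is a quotient of a ring $\cO_C\langle T_i^{1/p^\infty}:i\in J\rangle$. Its generic fiber is thus a Zariski closed subfunctor of an affinoid perfectoid space. Such a subfunctor is affinoid perfectoid by \cite{Scholze15}, Lemma~II.2.2.
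\end{proof}

\begin{prop}\label{prop:embedding}
Let $\fX$ be an admissible formal $\cO_C$-scheme whose generic fiber $X$ has dimension $d$, and let $\fZ\to\fX$ be thin. Let $(\cL,\tau_0,\dots,\tau_d)$ define an affine morphism $\fZ\to\hP^d$. Suppose that $t_1,t_2,\dots\in H^0(\fZ,\cL)$ are such that the $t_i/\tau_j$ topologically generate $\cO(\fZ_{\tau_j})$ for each $j$. Then there is an affine morphism $\fZ\to\hP^{2d+1}$ which is injective on $\cO_F$-points for every test field $F$.
\end{prop}

\begin{proof}
We may assume that the $\tau_j$ are among the $t_i$. Let $B$ be the disjoint union, over all $j,l$, of the Berkovich spectra of the Banach algebras
\[
(\cO(\fZ_{\tau_j})\widehat\otimes_{\cO_C}\cO(\fZ_{\tau_l}))[1/\varpi].
\]
It is compact. For a finite tuple $s$ of sections of $\cL$, define a continuous function on $B$ by
\[
\delta_s=\max_{a,b}|s_a\otimes s_b-s_b\otimes s_a|,
\]
using the trivializations $\tau_j$ and $\tau_l$. It vanishes at a pair $(z,z')$ exactly when the vectors $s(z)$ and $s(z')$ are linearly dependent. Put $t^{(n)}=(t_1,\dots,t_n)$ and
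\[
B_n=\{\delta_{t^{(n)}}\geq1/n\}.
\]
These sets are compact. Every pair of distinct points of $\fZ(\cO_F)$ lies in some $B_n$: otherwise the two points would lie in the same open $\fZ_{\tau_j}$ and agree on all $t_i/\tau_j$.

\emph{Claim.} Let $s$ be a tuple of $2d+2$ sections, let $n\geq1$ and let $u\in\cO_C$ be non-zero. There is a $(2d+2)\times n$ matrix $A$ over $\cO_C$ such that $\delta_{s+uAt^{(n)}}>0$ on $B_n$.

Let $\Delta$ be the Berkovich unit polydisk of such matrices, of dimension $N=(2d+2)n$. The condition $\delta_{s+uAt^{(n)}}=0$ defines a closed subset of the preimage of $B_n$ in the Berkovich product of $B$ and $\Delta$. Its image $E\subseteq\Delta$ is compact. Since $C$-points are dense in $\Delta$ (\cite{Berkovich}, Proposition~2.1.15), it suffices to show that $E$ does not contain the Gauss point.

Represent a point of $E$ by a triple $(z,z',A)$ over a test field $F'$. Let $F\subseteq F'$ be the completed algebraic closure of the completed residue field of the image of $(z,z')$ in $X\times X$. By Abhyankar's inequality, the residue field of $F$ has transcendence degree at most $2d$ over $k$. By thinness, $z$ and $z'$ are defined over $F$.

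The vectors $t^{(n)}(z)$ and $t^{(n)}(z')$ are linearly independent. Hence
\[
A\longmapsto\bigl(s(z)+uAt^{(n)}(z),\ s(z')+uAt^{(n)}(z')\bigr)
\]
is a surjective affine-linear map defined over $F$. Linearly dependent pairs of vectors of length $2d+2$ form a subvariety of codimension $2d+1$. So $F(A)$ has transcendence degree at most $N-2d-1$ over $F$, and its residue field has transcendence degree at most $N-1$ over $k$. At the Gauss point, the residues of the $N$ entries of $A$ are algebraically independent over $k$. This proves the claim.

Start with $s^{(0)}=(\tau_0,\dots,\tau_d,0,\dots,0)$. Using the claim and compactness, choose inductively
\[
s^{(n)}=s^{(n-1)}+\varpi^{e_n}A_nt^{(n)}
\]
and $\varepsilon_n>0$ with $\delta_{s^{(n)}}\geq\varepsilon_n$ on $B_n$. Here we take $1\leq e_1<e_2<\cdots$ with $|\varpi|^{e_{n+1}}<\varepsilon_n$. The $s^{(n)}$ converge to a tuple $s$ with $s\equiv s^{(n)}\bmod\varpi^{e_{n+1}}$. Thus $\delta_s\geq\varepsilon_n$ on $B_n$ for every $n$. Since $s\equiv s^{(0)}\bmod\varpi$, it defines an affine morphism to $\hP^{2d+1}$, and this morphism separates points.
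\end{proof}

\section{A formal scheme without Noetherian approximation}\label{sec:counter}

\begin{prop}\label{prop:counter}
Let $R=\mathbb{Z}_p$ and $\varpi=p$. There is a formal scheme $\fX$, smooth over $S=\mathbb{Z}_p\langle x_1,x_2,\dots\rangle$ and with $\fX_1$ quasi-affine, which is not a cofiltered limit, with affine transition maps, of formal schemes topologically of finite type over $\mathbb{Z}_p$.
\end{prop}

\begin{proof}
Let $\fU$ be the complement of the origin in $\Spf\mathbb{Z}_p\langle t_1,t_2\rangle$, and let $\fU^{(i)}$ be the open on which $t_i$ is invertible. Define $\fX$ by gluing the formal affine lines over $\fU^{(1)}\times\Spf S$ and $\fU^{(2)}\times\Spf S$, with coordinates $z_1$ and $z_2$, along
\[
z_2=z_1+\sum_{n\geq1}p^nx_n(t_1t_2)^{-n}.
\]
Modulo $p$ the gluing is trivial, so $\fX_1$ is quasi-affine. Let $\iota:\fU\to\fX$ be given by $x_n=0$ for all $n$ and $z_i=0$.

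Suppose that $\fX$ is a limit as in the statement. By the usual limit arguments modulo $p$, there is a morphism $g:\fX\to\fY$ to a finite stage with the following properties. The two charts of $\fX$ are the preimages of affine opens $\fV^{(i)}\subseteq\fY$, and there are $f_i\in\cO(\fV^{(i)})$ with $g^*f_i\equiv z_i\bmod p$.

Let $\mathcal{E}$ be the dual of the coherent sheaf $(g\iota)^*\Omega^1_{\fY/\mathbb{Z}_p}$. Its sections over $\fU^{(i)}$ are the continuous derivations $\cO(\fV^{(i)})\to\cO(\fU^{(i)})$. The derivations $\partial/\partial z_i$ define a global section $v$ of $\mathcal{E}$. Since $v(f_i)$ is a unit, the sequence
\[
0\to\cO_{\fU}\xrightarrow{v}\mathcal{E}\to\mathcal{Q}\to0
\]
defining $\mathcal{Q}$ splits over each $\fU^{(i)}$. As $\mathcal{E}$ is a dual, it has no $p$-torsion and $\mathcal{E}/p$ is torsion-free. The same then holds for $\mathcal{Q}$.

A torsion-free coherent sheaf on the punctured affine plane embeds in a free sheaf of finite rank. Hence $H^0(\fU,\mathcal{Q})/p\subseteq H^0(\fU_1,\mathcal{Q}/p)$ is a finite $\mathbb{F}_p[t_1,t_2]$-module. Since $H^0(\fU,\mathcal{Q})$ is $p$-adically separated, it is a finite $\mathbb{Z}_p\langle t_1,t_2\rangle$-module.

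On the $i$-th chart, $\partial/\partial x_n$ defines a section $v_{n,i}\in\mathcal{E}(\fU^{(i)})$. By the chain rule,
\[
v_{n,1}-v_{n,2}=p^n(t_1t_2)^{-n}v.
\]
So the image of the boundary map
\[
H^0(\fU,\mathcal{Q})\to\cO(\fU^{(1)}\cap\fU^{(2)})/\bigl(\cO(\fU^{(1)})+\cO(\fU^{(2)})\bigr)
\]
contains all the classes $c_n=p^n(t_1t_2)^{-n}$. This image is a Noetherian module and each $c_n$ is killed by a power of $t_1$. Hence a single power $t_1^m$ kills them all. But $t_1^mc_n\neq0$ for $n>m$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{thm}\label{thm:alg}
Let $\fX$ be a formal scheme over $R$. Then $\fX_1$ has an ample line bundle if and only if some profinite flat cover $\fZ$ of $\fX$ is the completion of an $R$-scheme with an ample line bundle. In this case $\fZ$ can be chosen to be a cofiltered limit, with affine transition maps, of completions of quasi-projective $R$-schemes of finite type.
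\end{thm}

\begin{proof}
If such a cover exists, then $\fX_1$ has an ample line bundle by Lemma~\ref{lem:fibers}(2).

Conversely, suppose that $\fX_1$ has an ample line bundle. Some power of it has finitely many sections whose non-vanishing loci are affine and cover $\fX_1$. They define an affine morphism $\fX_1\to\PP^r_{R/\varpi}$, and we may assume $r\geq1$. Apply Proposition~\ref{prop:bundle} and then Proposition~\ref{prop:veryample}. We obtain a profinite flat cover $\fZ\to\fX$ with a line bundle $\cL$ and sections $\tau_j$ and $t_i$. Put
\[
S=\bigoplus_{k\geq0}H^0(\fZ,\cL^{\otimes k}),\qquad Y=\bigcup_{j=0}^rD_+(\tau_j)\subseteq\Proj S.
\]
The $\tau_j$ define an affine morphism $Y\to\PP^r_R$, so $Y$ has an ample line bundle.

Consider the natural map $S_{(\tau_j)}\to\cO(\fZ_{\tau_j})$. It is surjective modulo $\varpi$, since its image contains the $t_i/\tau_j$. Suppose that $s/\tau_j^k$ maps to a multiple of $\varpi$. By Lemma~\ref{lem:extend}, some $\tau_j^es$ vanishes on $\fZ_1$. As $\fZ$ is $\varpi$-torsion-free, $\tau_j^es\in\varpi S$. So the map is also injective modulo $\varpi$.

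Both rings are $\varpi$-torsion-free, so the map is an isomorphism modulo every $\varpi^n$. These isomorphisms are compatible on overlaps and identify $\fZ$ with the completion of $Y$.

Finally, the quasi-coherent algebra on $\PP^r_R$ which defines $Y$ is the filtered union of its quasi-coherent subalgebras of finite type. These define $\varpi$-torsion-free quasi-projective $R$-schemes of finite type, and $\fZ$ is the limit of their completions.
\end{proof}

We now return to $R=\cO_C$. The residue field $k$ is the filtered colimit of the rings $\cO_C/\varpi$ as $|\varpi|\to1$, and admissible formal schemes are finitely presented modulo $\varpi$. Hence a finite morphism $\fX_k\to\PP^d_k$ extends to a finite morphism $\fX_1\to\PP^d_{R/\varpi}$ for a suitable choice of $\varpi$. The same holds for a finite locally free surjection. We make such a choice in the next two proofs.

\begin{thm}\label{thm:emb}
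A proper rigid space $X$ of dimension $d\geq1$ over $C$ has projective reduction if and only if there are an admissible formal model $\fX$, a profinite flat cover $\fZ\to\fX$ and an affine morphism $\fZ\to\hP^{2d+1}$ such that $\fZ_\eta$ is perfectoid and $\fZ_\eta\to\PP^{2d+1}_C$ is a closed immersion of diamonds.
\end{thm}

\begin{proof}
Every admissible formal model of $X$ is proper \cite{Temkin}. If $\fZ$ exists, then $\fX_1$ has an ample line bundle by Lemma~\ref{lem:fibers}(2), so $\fX_k$ is projective.

Conversely, let $\fX_k$ be projective. It has dimension $d$, so it admits a finite morphism to $\PP^d_k$. Apply Proposition~\ref{prop:bundle} with $r=d$, and then Proposition~\ref{prop:veryample} with countably many sections. The resulting cover $\fZ$ has perfectoid generic fiber by Lemma~\ref{lem:perfectoid}. Proposition~\ref{prop:embedding} gives an affine morphism $\fZ\to\hP^{2d+1}$ which is injective on $\cO_F$-points for all test fields $F$.

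Let $K$ be a perfectoid field over $C$, and let $K^+\supseteq\cO_C$ be an open bounded valuation subring. The scheme $\fZ_1$ is integral over $\fX_1$, hence separated and universally closed over $\cO_C/\varpi$. By the valuative criterion for the valuation ring $K^+/K^{\circ\circ}$, the map $\fZ(K^+)\to\fZ(\cO_K)$ is bijective. The same holds for $\hP^{2d+1}$.

So the qcqs morphism $\fZ_\eta\to\PP^{2d+1}_C$ is injective on $(K,K^+)$-points and satisfies the valuative criterion of properness. By \cite{ECD}, Propositions~12.15 and~18.3, it is a proper injection. In particular its image is closed.
\end{proof}

\begin{thm}\label{thm:comm}
Let $\fX$ be a non-empty proper admissible formal $\cO_C$-scheme and let $d\geq1$. Then $\fX$ and $\hP^d$ have a common profinite flat cover if and only if $\fX_k$ is projective and Cohen--Macaulay of pure dimension $d$. Any set of such formal schemes, for fixed $d$, has a common profinite flat cover with perfectoid generic fiber.
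\end{thm}

\begin{proof}
Suppose that $\fX_k$ is projective and Cohen--Macaulay of pure dimension $d$. A finite morphism $\fX_k\to\PP^d_k$ is then flat and surjective, and Proposition~\ref{prop:bundle} gives a common cover.

Conversely, let $\fZ$ be a common cover. Then $\fX_k$ is projective by Lemma~\ref{lem:fibers}(2). Let $x$ be a closed point of $\fX_k$, let $z\in\fZ_k$ lie over it, and let $w\in\PP^d_k$ be the image of $z$. The point $z$ has residue field $k$, so $w$ is closed. The maps of local rings $\cO_x\to\cO_z\leftarrow\cO_w$ are faithfully flat. Since both covers are integral on special fibers, $\mathfrak{m}_x\cO_z$ and $\mathfrak{m}_w\cO_z$ both have radical $\mathfrak{m}_z$.

\v{C}ech local cohomology with respect to a finitely generated ideal depends only on its radical and commutes with flat base change. Hence
\[
H^i_{\mathfrak{m}_x}(\cO_x)\otimes_{\cO_x}\cO_z\cong H^i_{\mathfrak{m}_w}(\cO_w)\otimes_{\cO_w}\cO_z.
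\]
So $H^i_{\mathfrak{m}_x}(\cO_x)$ is non-zero exactly for $i=d$. This means that $\cO_x$ is Cohen--Macaulay of dimension $d$.

Given a set of such formal schemes, choose for each of them a common cover with $\hP^d$, and form the fiber product of these covers over $\hP^d$. By Lemma~\ref{lem:permanence}, it is a profinite flat cover of every member of the set. By Proposition~\ref{prop:veryample} and Lemma~\ref{lem:perfectoid}, a further cover has perfectoid generic fiber.
\end{proof}

A non-algebraic proper rigid space need not contain any compact analytic curve. Profinite covers of curves are plentiful nevertheless.

\begin{cor}
Let $\fX$ be a proper admissible formal $\cO_C$-scheme whose special fiber is projective and Cohen--Macaulay of pure dimension $d\geq1$. For any two points of $\fX(\cO_C)$, there are a profinite flat cover $\mathfrak{C}$ of $\hP^1$ and a thin affine morphism $\mathfrak{C}\to\fX$ whose image contains both points.
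\end{cor}

\begin{proof}
Let $\fZ$ be a common cover of $\fX$ and $\hP^d$. By Lemma~\ref{lem:fibers}(1), both points lift to $\fZ(\cO_C)$. Their images in $\hP^d$ lie on a line $\hP^1\subseteq\hP^d$. Take $\mathfrak{C}=\fZ\times_{\hP^d}\hP^1$.
\end{proof}

\end{document}
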